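\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\Notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\mathchardef
\nn=12854\hss$#1\nn$\kern1.4\wd0\hss}\hbox to
0pt{\hss$#1\mid$\hss}\lower.9\ht0 \hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
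\def\nind{\mathop{\mathpalette\Notind{}}}
\def\find{\ind^{f}}
\def\thind{\ind^{\text{\th}}}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\bdn}{bdn}

\title{Finite weight beyond rosy theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Onshuus and Usvyatsov showed that a type in a strong rosy theory has finite
\th-weight and decomposes into types of weight one. We prove this for any
strong type in any theory, with weight measured against the rosy part of the
theory, and likewise for forking and the simple part. We then show that some
such restriction is necessary: there is a strongly dependent theory with a
type whose forking weight, \th-weight and strict weight are all infinite.
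\end{abstract}

\maketitle

\section{Introduction and preliminaries}

This work starts from a theorem of Onshuus and Usvyatsov \cite{OU}: in a
strong rosy theory, every type has finite \th-weight and is equidominant
with a finite free product of types of weight one. Their proof has two steps.
Strongness rules out an infinite independent set all of whose members depend
on one realization of the type; one says that the weight is
\emph{rudimentarily finite}. An argument going back to Hyttinen \cite{Hy} for
stable theories, and to Wagner \cite{Wa} for simple ones, then gives a finite
bound. According to \cite{OU}, Adler also carried out this second step for
rosy theories, in an unpublished note.

Two questions raised in \cite{OU} concern the role of rosiness. Does strong
dependence give finite weight for every sufficiently good independence
relation? And is there a notion of weight based on forking which is
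rudimentarily finite, or even finite, in every strongly dependent theory?
Rudimentary finiteness is known for several notions: generically stable
weight (Usvyatsov \cite{Us}), weight with respect to strictly independent
sets (Kaplan and Usvyatsov \cite{KU}; see also Chernikov \cite{Ch}), and an
analogue for measures (Pillay \cite{Pi}). Our concern is finiteness itself.

Our first result removes the rosiness assumption both from the theory and
from the type. Every theory has a \emph{rosy part}, made up of the elements
whose types satisfy local character for \th-forking. We show that an
arbitrary strong type, in an arbitrary theory, has finite weight with respect
to the rosy part, and that as seen from the rosy part it is equidominant with
a finite independent tuple of elements of weight one
(Theorem~\ref{thm:rosy}). In a rosy theory this is the theorem of \cite{OU}.
We deduce it from Theorem~\ref{thm:main}, which applies to any independence
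relation on any invariant class of elements, and so answers the first
question positively. The new point is that the type need not belong to the
class, so that neither symmetry nor local character is available for it.
The same theorem applies to forking and the simple part. In particular, in a
strong theory every global non-forking type has finite forking weight with
respect to simple types (Theorem~\ref{thm:global}).

One would like to go further and prove that in a strong theory every type
has finite \th-weight, or finite forking weight, with no restriction at all.
Our second result is that this is false. We construct a strongly dependent
theory with a type over a model which has infinite weight for \emph{every}
relation between non-forking and algebraic independence
(Corollary~\ref{cor:infinite}). The independent sets involved lie in a stable
sort, and the base is extended by just one element outside that sort. The
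same type has infinite weight with respect to strictly independent sets
(Theorem~\ref{thm:strict}), so the conclusion of \cite{KU} cannot be improved
to finiteness either. This should not be confused with the existence of
strongly dependent types of infinite dp-rank \cite{KOU}; those examples are
stable, and all their types have finite weight.

\bigskip

The rest of this section fixes notation and collects the facts we quote.
Section~\ref{sec:abstract} develops weight and domination relative to an
independence relation. The idea of splitting a witness until it has weight
one is Hyttinen's, and the idea of building a pattern out of Morley sequences
is from \cite{OU}. Section~\ref{sec:parts} applies the results to the rosy
and simple parts. Section~\ref{sec:example} contains the counterexample and
ends with a variant of the problem which we have not settled.

\subsection{Notation and conventions}

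We work in a monster model $\fC$ of a complete theory $T=T^{eq}$. Sets,
models and tuples are small, and tuples may be infinite unless we say
otherwise. Juxtaposition denotes union or concatenation, and $a\equiv_Bb$
means $\tp(a/B)=\tp(b/B)$. We write $a_{<i}$ for $(a_j)_{j<i}$, and use
$a_{>i}$ and $a_{\ne i}$ similarly.

\subsection{Forking and \th-forking}

We write $X\find_BY$ if $\tp(X/BY)$ does not fork over $B$, and $X\thind_BY$
if it does not \th-fork over $B$. Only the following properties of
\th-forking will be used; see \cite{On,Ad2}.

\begin{fact}\label{fact:pre}
In any theory, each of $\find$ and $\thind$ is invariant under automorphisms,
is monotone and has finite character on both sides, and satisfies:
\begin{enumerate}
\item (Base monotonicity) If $X\ind_BYZ$ then $X\ind_{BY}Z$.
\item (Left transitivity) If $X\ind_BY$ and $X'\ind_{BX}Y$ then
$XX'\ind_BY$.
\item (Extension) If $X\ind_BY$, then for every $Z$ there is
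$X'\equiv_{BY}X$ with $X'\ind_BYZ$.
\end{enumerate}
Moreover, $X\find_BY$ implies $X\thind_BY$, which implies
$\acl(BX)\cap\acl(BY)=\acl(B)$.
\end{fact}

We also need the usual characterization of dividing.

\begin{fact}\label{fact:div}
The type $\tp(X/Bb)$ does not divide over $B$ if and only if for every
$B$-indiscernible sequence $J$ starting with $b$ there is a
$BX$-indiscernible $J'\equiv_{Bb}J$.
\end{fact}

\subsection{Strong types and strong dependence}

\begin{definition}[\cite{Ad1}]
A \emph{dividing pattern} of depth $\kappa$ for a type $p(x)$ consists of
formulas $\varphi_i(x,y_i)$, numbers $k_i<\omega$ and tuples $b^i_t$
($i<\kappa$, $t<\omega$) such that each row
$\{\varphi_i(x,b^i_t):t<\omega\}$ is $k_i$-inconsistent, while
$p(x)\cup\{\varphi_i(x,b^i_{\eta(i)}):i<\kappa\}$ is consistent for every
$\eta\colon\kappa\to\omega$. The \emph{burden} $\bdn(p)$ is the supremum of
the depths of such patterns. We call $p$ \emph{strong} if it has no dividing
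pattern of depth $\omega$. A theory is strong if all its types in finitely
many variables are.
\end{definition}

Extensions of strong types are clearly strong. A theory is \emph{strongly
dependent} if it is both dependent and strong.

\begin{fact}[\cite{Sh,Ad1}]\label{fact:sd}
If $T$ is not strongly dependent, then there are a single real element $c$
and mutually indiscernible sequences $(u^i_t)_{t<\omega}$, $i<\omega$, of
finite real tuples such that $cu^i_0\not\equiv cu^i_1$ for all $i$.
\end{fact}

\begin{fact}[\cite{CK}]\label{fact:ck}
In an NTP$_2$ theory, and in particular in a strong one, a formula which
forks over a model divides over it.
\end{fact}

\subsection{Extracting indiscernibles}

The following consequence of the Erd\H os--Rado theorem is standard.

\begin{fact}\label{fact:er}
Given a set $C$ and a length of tuples, there is a cardinal $\mu$ such that
for every sequence $(a_t)_{t<\mu}$ of tuples of that length there is a
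$C$-indiscernible sequence $(a'_t)_{t<\omega}$, each of whose finite initial
segments has the same type over $C$ as some increasing subsequence of
$(a_t)_{t<\mu}$.
\end{fact}

We call a sequence \emph{long} if its length is at least the relevant $\mu$,
and say that $(a'_t)$ is \emph{extracted} from it.

\section{Weight and domination relative to an independence relation}
\label{sec:abstract}

In this section nothing is assumed about $T$. We work over a fixed set $A$,
which we name by constants and omit from the notation.

\begin{definition}\label{def:ind}
Let $\cR\subseteq\fC$ be invariant under $\Aut(\fC)$. An \emph{independence
relation on $\cR$} is a ternary relation $\ind$ on small subsets of $\cR$
which is invariant under $\Aut(\fC)$ and satisfies:
\begin{enumerate}
\item (Symmetry) $X\ind_BY$ if and only if $Y\ind_BX$.
\item (Transitivity) $X\ind_BYZ$ if and only if $X\ind_BY$ and
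$X\ind_{BY}Z$.
\item (Finite character) $X\ind_BY$ if this holds for all finite subsets of
$X$ and $Y$.
\item (Existence) For all $X,B,Y$ there is $X'\equiv_BX$ with $X'\ind_BY$.
\item (Local character) For each $X$ there is a cardinal $\kappa(X)$ such
that every $Y$ has a subset $Y_0$ with $|Y_0|<\kappa(X)$ and
$X\ind_{Y_0}Y$.
\end{enumerate}
\end{definition}

Fix such $\cR$ and $\ind$, and fix a tuple $c$ of $\fC$. \emph{We do not
assume that $c$ lies in $\cR$. All other sets and tuples in this section are
taken from $\cR$.} Types are always computed in $\fC$.

\subsection{Basic properties}

As usual, a family $(b_i)$ is \emph{independent} over $B$ if
$b_i\ind_Bb_{\ne i}$ for all $i$. It suffices to check $b_i\ind_Bb_{<i}$ for
some linear order on the indices. A \emph{Morley sequence} over $B$ is an
infinite sequence which is indiscernible and independent over $B$. By
invariance and finite character, it remains a Morley sequence when stretched
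to any length.

\begin{observation}\label{obs:morley}
\leavevmode
\begin{enumerate}
\item Let $(Y_\alpha)_{\alpha<\lambda}$ be increasing, with
$\lambda\ge\kappa(X)$ regular and infinite. Then
$X\ind_{Y_\alpha}Y_{\alpha+1}$ for some $\alpha$.
\item Let $(b_t)_{t<\lambda}$ be independent over $B$, with
$\lambda\ge\kappa(D)$ regular and infinite. Then $b_t\ind_BD$ for some $t$.
\item If $b\ind_BY$, there is a Morley sequence $I$ over $B$ which starts
with $b$, is indiscernible over $BY$, and satisfies $I\ind_BY$.
\end{enumerate}
\end{observation}

\begin{proof}
(i) Apply local character to the union of the chain. The small set obtained
lies in some $Y_\alpha$, and transitivity applies.

(ii) By (i), $D\ind_{Bb_{<t}}b_t$ for some $t$. Combine this with
$b_t\ind_Bb_{<t}$.

(iii) By existence, choose a long sequence of realizations of $\tp(b/BY)$
which is independent over $BY$. Extract a $BY$-indiscernible sequence
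$I=(b_t)$, and move it over $BY$ so that it starts with $b$. Then
$b_t\ind_BYb_{<t}$ for all $t$, which gives the remaining assertions.
\end{proof}

Since $c$ may lie outside $\cR$, we have to say what it means to be
independent from it.

\begin{definition}\label{def:free}
We say that $b$ is \emph{free from $c$ over $B$} if for every $D$ there is
$b'\equiv_{Bc}b$ with $b'\ind_BD$.
\end{definition}

This depends only on $\tp(b/Bc)$, and it passes to subtuples of $Bb$. If $c$
does lie in $\cR$, it is equivalent to $b\ind_Bc$: take $D=c$ for one
direction, and use existence over $Bc$ for the other. We often write just
``free over $B$'', and ``free'' when $B=\emptyset$.

\begin{lemma}\label{lem:free}
Let $p(x,b)=\tp(c/Bb)$. The following are equivalent.
\begin{enumerate}
\item $b$ is free over $B$.
\item Some Morley sequence over $B$ starting with $b$ is indiscernible over
$Bc$.
\item For some Morley sequence $(b_t)$ over $B$ starting with $b$, the set
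$\bigcup_tp(x,b_t)$ is consistent.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i). Taking $D=b_{<t}$ at stage $t$, build a long $B$-independent
sequence of realizations of $\tp(b/Bc)$. Extracting over $Bc$ and applying an
automorphism gives (ii). Clearly (ii) implies (iii).

Assume (iii), and let $D$ be given. Stretch the sequence to a regular length
at least $\kappa(D)$; the union remains consistent. Apply an automorphism over
$B$ which takes a realization of the union to $c$. Now $b_t\equiv_{Bc}b$ for
all $t$, and Observation~\ref{obs:morley}(ii) gives $t$ with $b_t\ind_BD$.
\end{proof}

Freeness need not satisfy all the axioms of Definition~\ref{def:ind}. The
next lemma lists what we shall use in their place.

\begin{lemma}\label{lem:calc}
\leavevmode
\begin{enumerate}
\item For all $b,B,D$ there is $b'\equiv_Bb$ which is free over $B$ and
satisfies $b'\ind_BD$.
\item If $b\ind_Be$ and $b$ is free over $Be$, then $b$ is free over $B$.
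\item Let $(B_\alpha)_{\alpha\le\delta}$ be increasing and continuous, with
each $B_{\alpha+1}$ free over $B_\alpha$. Then $B_\delta$ is free over $B_0$.
\item If $e$ is free over $B$ and $b$ is not, then $b$ is not free over $Be$.
\item If $B$ and $B^*$ are free and $E$ is any tuple, there is
$B'E'\equiv_cB^*E$ such that $B'$ is free over $B$ and $B\ind B'E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a Morley sequence over $B$ in $\tp(b/B)$. By Ramsey's theorem and
compactness, some conjugate of it over $B$ is indiscernible over $Bc$. Its
first element is free over $B$ by Lemma~\ref{lem:free}. Now apply
Definition~\ref{def:free} to that element and $D$.

(ii) Given $D$, take $b'\equiv_{Bec}b$ with $b'\ind_{Be}D$. Since
$b'\ind_Be$, we get $b'\ind_BD$.

(iii) Given $D$, we construct an increasing chain of elementary maps
$f_\alpha$ on $B_\alpha c$, fixing $B_0c$, with
$f_\alpha(B_\alpha)\ind_{B_0}D$. At limits take unions. Given $f_\alpha$,
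extend it to an automorphism $\sigma$. Then $\sigma(B_{\alpha+1})$ is free
over $f_\alpha(B_\alpha)$, so it has a conjugate over $f_\alpha(B_\alpha)c$
which is independent from $D$ over $f_\alpha(B_\alpha)$. This defines
$f_{\alpha+1}$, and transitivity gives the required independence.

(iv) Otherwise $Beb$ would be free over $B$, by (iii).

(v) As $B^*$ is free, there is a long sequence $(B_tE_t)_t$ of realizations
of $\tp(B^*E/c)$ such that $(B_t)_t$ is independent. As $B$ is free, after
moving this sequence by an automorphism over $c$ we may assume that $B$ is
independent from all of it. Extract a $Bc$-indiscernible sequence
$(B'_tE'_t)_{t<\omega}$. It is still independent from $B$, and $(B'_t)_t$ is
independent, so $(B'_t)_t$ is a Morley sequence over $B$. By
Lemma~\ref{lem:free}, $B'_0E'_0$ is as required.
\end{proof}

\begin{definition}\label{def:weight}
A \emph{witness} for $c$ is a pair $(B,K)$, where $B$ is free and $K$ is a
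family of tuples which is independent over $B$ and has no member that is free
over $B$. Its \emph{size} is the number of members of $K$. The \emph{weight}
$\wt_\cR(c)$ is the supremum of the sizes of witnesses. It is
\emph{rudimentarily finite} if there is no witness of infinite size.

A tuple $b$ has \emph{weight one over $B$} if $b\nind_Bb$ and there are no
$D\supseteq B$ and $z_1,z_2$ with
\[
D\ind_Bb,\qquad z_1\ind_Dz_2,\qquad z_1\nind_Db,\qquad z_2\nind_Db.
\]
\end{definition}

For $c$ in $\cR$ these are the usual notions. If $b$ has weight one over $B$
and $b\ind_BB'$, then $b$ has weight one over $BB'$. If $b\ind_Bb$, then $b$
is independent from everything over $B$, hence free over $B$. So every member
$b$ of a witness $(B,K)$ satisfies $b\nind_Bb$.

\subsection{Weight and strong types}

We state the construction of a pattern in a form which can be reused in
Section~\ref{sec:parts}.

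\begin{lemma}\label{lem:pattern}
Let $(b_i)_{i<\kappa}$ be independent over $B$, and let
$p_i(x,b_i)=\tp(c/Bb_i)$. Suppose that whenever $Y\ind_Bb_i$ there is a
$BY$-indiscernible sequence $I$ starting with $b_i$ such that $I\ind_BY$ and
$\bigcup_{b\in I}p_i(x,b)$ is inconsistent. Then $\tp(c/B)$ has a dividing
pattern of depth $\kappa$.
\end{lemma}

\begin{proof}
By induction on $i$, choose $I_i=(b^i_t)_{t<\omega}$ by applying the
hypothesis to $Y=I_{<i}b_{>i}$. This is possible because the family
$\{I_j:j<i\}\cup\{b_j:j\ge i\}$ stays independent over $B$: at each step one
member is replaced by a tuple independent from all the others, and finite
character takes care of limits. By compactness some formula
$\varphi_i(x,b_i)\in p_i$ is $k_i$-inconsistent along $I_i$.

Let $\eta\colon\kappa\to\omega$ and $i_1<\dots<i_n$. Since $I_i$ is
indiscernible over $BI_{<i}b_{>i}$, we can change the entries one at a time,
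beginning with the last, to see that
\[
b^{i_1}_{\eta(i_1)}\dots b^{i_n}_{\eta(i_n)}\equiv_Bb_{i_1}\dots b_{i_n}.
\]
As $c$ satisfies every $\varphi_i(x,b_i)$, each path is consistent with
$\tp(c/B)$.
\end{proof}

\begin{proposition}\label{prp:burden}
A witness of size $\kappa$ gives a dividing pattern of depth $\kappa$ for
$\tp(c)$. Hence $\wt_\cR(c)\le\bdn(\tp(c))$, and if $\tp(c)$ is strong then
$\wt_\cR(c)$ is rudimentarily finite.
\end{proposition}

\begin{proof}
The sequences given by Observation~\ref{obs:morley}(iii) satisfy the
hypothesis of Lemma~\ref{lem:pattern}, by Lemma~\ref{lem:free}.
\end{proof}

\subsection{The finite bound}

For witnesses, write $(B,K)\le(B',K')$ if $B\subseteq B'$, $K\subseteq K'$,
$B'$ is free over $B$, and $K\ind_BB'$. This relation is transitive. By
Lemma~\ref{lem:calc}(iii) and (iv), if $(B,K)$ is a witness, $B'\supseteq B$
is free over $B$, and $K\ind_BB'$, then $(B',K)$ is again a witness.

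\begin{observation}\label{obs:chain}
If $\wt_\cR(c)$ is rudimentarily finite, there is no chain of witnesses
$(B_0,K_0)\le(B_1,K_1)\le\cdots$ with the $K_n$ strictly increasing.
\end{observation}

\begin{proof}
Otherwise let $B=\bigcup_nB_n$. It is free over each $B_n$ by
Lemma~\ref{lem:calc}(iii), and $K_n\ind_{B_n}B$ by transitivity and finite
character. So each $(B,K_n)$ is a witness, and hence so is
$(B,\bigcup_nK_n)$.
\end{proof}

The next lemma is Hyttinen's splitting step. Local character is applied only
to $b$, never to $c$.

\begin{lemma}\label{lem:split}
Let $(B,K\cup\{b\})$ be a witness, with $b\notin K$. There is
$(B',K)\ge(B,K)$ such that one of the following holds.
\begin{enumerate}
\item $(B',K\cup\{b\})$ is a witness and $b$ has weight one over $B'$.
\item $(B',K\cup\{z_1,z_2\})$ is a witness, for two new members $z_1,z_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $C\supseteq B$ \emph{admissible} if $C$ is free over $B$ and
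$K\ind_BCb$. Starting with $C_0=B$, build for as long as possible a
continuous chain of admissible sets such that $C_{\alpha+1}$ is free over
$C_\alpha$ and $b\nind_{C_\alpha}C_{\alpha+1}$. Unions are admissible by
Lemma~\ref{lem:calc}(iii) and finite character. By
Observation~\ref{obs:morley}(i) the construction stops, at an admissible $C$
such that
\begin{equation}\label{eq:closed}
\text{if $C'\supseteq C$ is free over $C$ and $K\ind_BC'b$, then
$b\ind_CC'$.}
\end{equation}
By Lemma~\ref{lem:calc}(iv), $(C,K\cup\{b\})$ is a witness. If $b$ has weight
one over $C$, then (i) holds with $B'=C$.

Otherwise there are $D\supseteq C$ and $z_1,z_2$ with $D\ind_Cb$,
$z_1\ind_Dz_2$ and $z_i\nind_Db$ for $i=1,2$. By Lemma~\ref{lem:calc}(i),
after moving $Dz_1z_2$ over $Cb$ we may assume that it is free over $Cb$ and
independent from $K$ over $Cb$. Then
\[
K\ind_BDbz_1z_2,
\]
and $D$ is free over $C$ by Lemma~\ref{lem:calc}(ii). If $z_i$ were free over
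$D$, then $Dz_i$ would be free over $C$, and \eqref{eq:closed} would give
$b\ind_CDz_i$, contrary to $z_i\nind_Db$. So neither $z_1$ nor $z_2$ is free
over $D$, and (ii) holds with $B'=D$.
\end{proof}

\begin{lemma}\label{lem:one}
Suppose that $\wt_\cR(c)$ is rudimentarily finite, and let $(B,K\cup\{b\})$
be a witness, with $b\notin K$. Then there is a witness
$(B',K\cup\{b'\})\ge(B,K)$ in which the new member $b'$ has weight one over
$B'$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:split}. In case (ii), apply it again with $B'$,
$K\cup\{z_1\}$ and $z_2$ in place of $B$, $K$ and $b$, and so on. The
witnesses $(B,K)\le(B',K\cup\{z_1\})\le\cdots$ increase strictly, so by
Observation~\ref{obs:chain} we reach case (i) after finitely many steps.
Discard the members added on the way.
\end{proof}

The following is the usual additivity argument, which takes place entirely
inside $\cR$.

\begin{lemma}\label{lem:add}
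Let $b_1,\dots,b_n$ be independent over $B$, each of weight one over $B$, and
let $E$ be a finite family which is independent over $B$. Then there is
$E'\subseteq E$ with $|E\setminus E'|\le n$ and $E'\ind_Bb_1\dots b_n$.
\end{lemma}

\begin{proof}
We use induction on $n$; the case $n=0$ is trivial. Let $E_1\subseteq E$ be
maximal with $E_1\ind_Bb_1$. Two members of $E\setminus E_1$ would be
independent over $BE_1$, and each would depend on $b_1$ over $BE_1$. So
$|E\setminus E_1|\le1$. Over $Bb_1$ the family $E_1$ is independent, and
$b_2,\dots,b_n$ are independent and of weight one. Apply the induction
hypothesis over $Bb_1$, and then transitivity.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Suppose that $\wt_\cR(c)$ is rudimentarily finite, as is the case when
$\tp(c)$ is strong. Then $n=\wt_\cR(c)$ is finite. Moreover, there is a
witness $(B,\{b_1,\dots,b_n\})$ such that:
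\begin{enumerate}
\item each $b_i$ is a finite tuple of weight one over $B$;
\item a tuple $e$ from $\cR$ is free from $c$ over $B$ if and only if
$e\ind_Bb_1\dots b_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a witness \emph{nice} if all its members have weight one over its base.
The witness $(\emptyset,\emptyset)$ is nice. By Observation~\ref{obs:chain}
there is a nice witness $(B,K)$ with no nice witness of larger size above it.
Let $n$ be its size, which is finite.

\medskip
\emph{Step 1: if $(B',K)\ge(B,K)$ and $e\ind_{B'}K$, then $e$ is free over
$B'$.} Otherwise $(B',K\cup\{e\})$ is a witness, and Lemma~\ref{lem:one}
gives a nice witness of size $n+1$ above $(B,K)$.

\medskip
\emph{Step 2: $\wt_\cR(c)=n$.} Suppose that $(B^*,E)$ is a witness of size
$n+1$. By Lemma~\ref{lem:calc}(v) we may assume that $B^*$ is free over $B$
and that $B\ind B^*E$. Since $B^*$ is free over $B$, after moving $K$ by an
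automorphism over $Bc$ we may also assume that $K\ind_BB^*$. Thus
$(BB^*,K)$ is a nice witness above $(B,K)$.

Since $E\ind_{B^*}B$, the family $E$ is independent over $BB^*$, and by
Lemma~\ref{lem:calc}(ii) none of its members is free over $BB^*$. But
Lemma~\ref{lem:add} gives $e\in E$ with $e\ind_{BB^*}K$. This contradicts
Step~1.

\medskip
\emph{Step 3: if $e$ is free over $B$, then $e\ind_BK$.} By freeness there is
$K'\equiv_{Bc}K$ with $K'\ind_Be$. The family $K'\cup\{e\}$ is independent
over $B$ and has $n+1$ members, so by Lemma~\ref{lem:add} one of them is
independent from $K$ over $B$. The members of $K'$ are not free over $B$, so
Step~1 excludes them. Hence $e\ind_BK$.

\medskip
Steps 1 and 3 prove (ii) for $(B,K)$. It remains to make the members finite.
Each $b\in K$ satisfies $b\nind_BK$, so some finite subtuple $b'$ of $b$ does
too, and $b'$ is not free over $B$ by Step~3. These subtuples form a nice
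witness of size $n$. By Step~2 there is no larger witness, so Steps 1 and 3
apply to this one as well.
\end{proof}

\section{The rosy part and the simple part of a theory}\label{sec:parts}

We now exhibit two independence relations which are present in every theory.
Let $\ind$ be either $\thind$ or $\find$, and fix a set $A$.

\begin{definition}
A tuple $a$ is \emph{tame} over $A$ if there is a cardinal $\kappa$ such that
every set $Y\subseteq\fC$ has a subset $Y_0$ with $|Y_0|<\kappa$ and
$a\ind_{AY_0}Y$. For $\thind$ we say that $a$ is \emph{rosy} over $A$, and
for $\find$ that it is \emph{simple} over $A$. The \emph{rosy part} and the
\emph{simple part} over $A$ are the sets of all rosy, respectively simple,
elements of $\fC$.
\end{definition}

Both parts are invariant under $\Aut(\fC/A)$, and both grow with $A$. A theory
is rosy (simple) exactly when its rosy (simple) part is all of $\fC$. For
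rosy and simple types compare \cite{On,Ch}. Part (ii) of the next lemma is
Adler's proof of symmetry \cite{Ad2}, which needs local character on one side
only.

\begin{lemma}\label{lem:tame}
Name $A$ by constants.
\begin{enumerate}
\item Every small set $X$ of tame elements is tame. In particular
$X\ind_BB$ for all $B\subseteq\fC$.
\item If $Y$ is tame, $X$ and $B$ are arbitrary, and $X\ind_BY$, then
$Y\ind_BX$.
\item The restriction of $\ind$ to the set of tame elements is an
independence relation.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a,b$ be tame and let $Y$ be given. By base monotonicity there is
$Z\subseteq Y$, of size bounded independently of $Y$, with $a\ind_ZY$ and
$b\ind_{Za}Y$. Then $ab\ind_ZY$ by left transitivity. This handles finite
sets. For general $X$, take the union of the sets $Z$ obtained for its finite
subsets and use finite character. The last assertion follows from base
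monotonicity.

(ii) By extension and Fact~\ref{fact:er} there is a $BY$-indiscernible
sequence of realizations of $\tp(X/BY)$, each independent over $B$ from its
predecessors. Reverse its order and stretch it. For any $\lambda$ we obtain
$(X_t)_{t<\lambda}$ with $X_t\equiv_{BY}X$ and $X_t\ind_BX_{>t}$. Base
monotonicity, left transitivity and finite character give $X_{<t}\ind_BX_t$.
If $\lambda$ is regular and large enough, tameness of $Y$ gives $t$ with
$Y\ind_{BX_{<t}}X_t$, as in Observation~\ref{obs:morley}(i). By left
transitivity $Y\ind_BX_t$, and so $Y\ind_BX$.

(iii) Symmetry follows from (ii), and turns left transitivity into the
missing half of transitivity. Existence follows from (i) and extension, and
local character from (i).
\end{proof}

\subsection{\th-weight}

Proposition~\ref{prp:burden} and Theorem~\ref{thm:main} now give the
following.

\begin{theorem}\label{thm:rosy}
Let $T$ be any theory, let $\tp(c/A)$ be strong, and let $\cR$ be the rosy
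part over $A$, equipped with $\thind$. Then $n=\wt_\cR(c)$ is finite, and
$n\le\bdn(\tp(c/A))$. There are $B\subseteq\cR$ containing $A$ and free from
$c$ over $A$, and finite tuples $b_1,\dots,b_n$ from $\cR$, \th-independent
and of weight one over $B$, such that for every $e$ from $\cR$,
\[
\text{$e$ is free from $c$ over $B$}\iff e\thind_Bb_1\dots b_n.
\]
\end{theorem}

\begin{remark}
If $c$ is rosy over $A$, freeness is \th-independence from $c$. So in a rosy
theory $\wt_\cR(c)$ is the \th-weight, the displayed equivalence says that
$c$ and $b_1\dots b_n$ \th-dominate each other over $B$, and we recover the
theorem of \cite{OU}.

For general $c$, the relation $e\thind_Bc$ implies that $e$ is free over $B$,
by extension; we do not claim the converse. Also, no element of
$\acl(Bc)\setminus\acl(B)$ is free over $B$, by Lemma~\ref{lem:free}(ii). For
example, $\acl(Ac)\setminus\acl(A)$ contains at most $n$ rosy elements which
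are \th-independent over $A$.
\end{remark}

\subsection{Forking weight}

In the simple part, freeness from a strong type is exactly non-dividing.

\begin{lemma}\label{lem:kim}
Let $\tp(c/A)$ be strong, and let $b$ and $B\supseteq A$ lie in the simple
part over $A$, equipped with $\find$. Then $b$ is free from $c$ over $B$ if
and only if $\tp(c/Bb)$ does not divide over $B$.
\end{lemma}

\begin{proof}
If the type does not divide, then $b$ is free by Lemma~\ref{lem:free}(iii).

Conversely, suppose that $b$ is free and that $p(x,b)=\tp(c/Bb)$ divides over
$B$. Let $(b_i)_{i<\omega}$ be a Morley sequence over $B$ which starts with
$b$ and is indiscernible over $Bc$. We verify the hypothesis of
Lemma~\ref{lem:pattern} for it, which will contradict strongness.

Fix $i$, and a $B$-indiscernible sequence $J$ starting with $b_i$ along which
$p$ is inconsistent. Let $Y\ind_Bb_i$. By Observation~\ref{obs:morley}(iii)
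and stretching, there is a Morley sequence $\bar Y=(Y_s)_{s<\lambda}$ over
$B$ which starts with $Y$, is indiscernible over $Bb_i$, and satisfies
$\bar Y\ind_Bb_i$, with $\lambda\ge\kappa(J)$ regular. By
Fact~\ref{fact:div} we may move $J$ over $Bb_i$ so that it becomes
indiscernible over $B\bar Y$. By Observation~\ref{obs:morley}(ii),
$Y_s\ind_BJ$ for some $s$. An automorphism over $Bb_i$ taking $Y_s$ to $Y$
carries $J$ to the required sequence.
\end{proof}

\begin{corollary}\label{cor:simple}
Let $T$ be any theory and let $\tp(c/A)$ be strong. There is $n<\omega$ with
the following property. Suppose that $B\supseteq A$ and $b_1,\dots,b_m$ are
simple over $A$, that $\tp(c/B)$ does not divide over $A$, that the $b_i$ are
forking independent over $B$, and that each $\tp(c/Bb_i)$ divides over $B$.
Then $m\le n$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:kim}, $(B,\{b_1,\dots,b_m\})$ is a witness. Apply
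Theorem~\ref{thm:main}.
\end{proof}

If we follow a single global non-forking extension, the base no longer has to
be simple. The proof uses symmetry of forking between a simple type and an
arbitrary tuple. This is due to Chernikov \cite{Ch} for NTP$_2$ theories; the
case we need follows from the lemmas above.

\begin{theorem}\label{thm:global}
Let $T$ be strong, and let $r$ be a global type in finitely many variables
which does not fork over $A$. There is $n<\omega$ such that for every model
$M\supseteq A$ and every $c\models r|M$, if $e_1,\dots,e_m$ are simple and
forking independent over $M$ and each $\tp(c/Me_j)$ forks over $M$, then
$m\le n$.
\end{theorem}

\begin{proof}
Here $\ind$ is $\find$. Suppose that for each $m$ there is such a family of
size $m$ over a model $M_m$. Let $N$ be a model containing all the $M_m$, and
let $c\models r|N$. We may take all the families to be for this $c$. We shall
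move each of them so that it works over $N$, contradicting
Corollary~\ref{cor:simple} for $\tp(c/N)$.

Fix $m$, and write $M=M_m$ and $E=e_1\dots e_m$. By Lemma~\ref{lem:tame}(i)
and extension we may assume that $E\ind_{Mc}N$. As $c\ind_MN$, left
transitivity gives $E\ind_MN$. By extension, $E$ is then free over $M$ from
every finite tuple $d$ of $N$. So $d\ind_ME$ by Lemma~\ref{lem:kim} and
Fact~\ref{fact:ck}, and therefore $N\ind_ME$.

From $N\ind_{Me_{<j}}e_j$ and $e_{<j}\ind_Me_j$ we get $Ne_{<j}\ind_Me_j$. By
Lemma~\ref{lem:tame}(ii) and base monotonicity, $e_j\ind_Ne_{<j}$. Thus the
$e_j$ are simple and independent over $N$. Finally, some formula of
$\tp(c/Me_j)$ divides over $M$ by Fact~\ref{fact:ck}. Since $N\ind_Me_j$, it
divides over $N$ by Fact~\ref{fact:div}.
\end{proof}

\section{Strong dependence and infinite weight}\label{sec:example}

The bound in Theorem~\ref{thm:global} depends on the global type. We now
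build a strongly dependent theory in which one type has global non-forking
extensions of arbitrarily large weight. The theory describes a dense binary
tree whose nodes are labelled by elements of a stable structure. Estevan and
Kaplan \cite{EK} used a related construction, with structure on the open
cones of a tree, to study non-forking restrictions of dependent types.

\subsection{The theory}

The labels come from the following theory $T_0$ of a sort $K$. For each
$m\ge1$ there is a unary predicate $P_m$, and there are equivalence relations
$E_{m,1},\dots,E_{m,m}$ on $P_m$, each with infinitely many classes. The
$P_m$ are pairwise disjoint, and a constant $0$ lies in none of them. If one
class of $E_{m,j}$ is chosen for each $j\le m$, the chosen classes have
infinite intersection.

An easy back-and-forth shows that $T_0$ is complete and eliminates
quantifiers, and counting types shows that it is stable. Let $q_m$ be the
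global type of an element of $P_m$ all of whose classes are new. It is
$\emptyset$-invariant, and its Morley sequences are indiscernible sets.

\begin{observation}\label{obs:labels}
Let $\lambda\in K$, and let $(k^i_t)_{t<\omega}$, $i<\omega$, be mutually
indiscernible sequences of tuples from $K$. Then
$\lambda k^i_0\equiv\lambda k^i_1$ in $T_0$ for all but finitely many $i$.
\end{observation}

\begin{proof}
Let $S$ consist of equality together with $E_{m,1},\dots,E_{m,m}$ if
$\lambda\in P_m$, and of equality alone if $\lambda$ lies in no $P_m$. If $i$
is an exception, there are $R\in S$ and entries $k,k'$, in the same position
of the two tuples $k^i_0,k^i_1$ taken in some order, with $\lambda Rk$ and
$\neg\lambda Rk'$. Suppose that another exception uses the same $R$, with an
entry $l$ such that $\lambda Rl$. Then $kRl$, so $k'Rl$ by indiscernibility,
and so $\lambda Rk'$, a contradiction. Hence there are at most $|S|$
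exceptions.
\end{proof}

The theory $T_1$ has a further sort $X$ of \emph{leaves}, a ternary relation
$C$ on $X$, and a function $\ell\colon X^2\to K$. Its axioms are $T_0$ and the
following first-order schemes.
\begin{itemize}
\item[(T1)] Every finite nonempty $Y\subseteq X$ is the set of leaves of a
rooted binary tree in which $C(x;y,z)$ holds if and only if
$x\wedge y<y\wedge z$. Here $\wedge$ is the meet and the root is the least
vertex. This tree is determined by $C$.
\item[(T2)] $\ell(x,x)=0$, and for $x\ne y$ the value $\ell(x,y)$ depends
only on the node $x\wedge y$. We call it the \emph{label} of that node.
\item[(T3)] $X$ is nonempty. Given a finite nonempty $Y\subseteq X$, a vertex
$v$ of its tree, and $\lambda\in K$, there is a leaf $x\notin Y$ such that
the tree of $Y\cup\{x\}$ is obtained by inserting immediately below $v$ a new
node, labelled $\lambda$, whose two successors are $v$ and $x$.
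\end{itemize}
In (T3) the vertex $v$ may be a leaf or the root. A model is obtained from a
model of $T_0$ by inserting leaves one at a time. Comparisons between meets
are expressed by quantifier-free formulas in $C$, and do not depend on the
finite set in which they are computed. The leaves above a node fall into two
\emph{sides}.

\begin{lemma}\label{lem:qe}
$T_1$ is complete and eliminates quantifiers.
\end{lemma}

\begin{proof}
Finitely generated substructures are finite. We show that isomorphisms
between finite substructures of $\omega$-saturated models form a
back-and-forth system. An element of $K$ can be added by quantifier
elimination in $T_0$. A first leaf can be sent to any leaf. Any further leaf
creates exactly one new node, inserted as in (T3). First extend the map to
the label of that node, and then apply (T3) on the other side.
\end{proof}

For a real tuple $u$, let $k(u)$ list the entries of $u$ in $K$ together with
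the values of $\ell$ on pairs of leaves of $u$. By Lemma~\ref{lem:qe},
$\tp(u)$ is determined by the tree of the leaves of $u$ and the $T_0$-type of
$k(u)$. In particular, $K$ is stably embedded with no additional structure.
So its elements have stable types and lie in the simple part.

\begin{proposition}\label{prp:sd}
$T_1$ is strongly dependent.
\end{proposition}

\begin{proof}
Otherwise take $c$ and $(u^i_t)$ as in Fact~\ref{fact:sd}. If $c\in K$, we
contradict Observation~\ref{obs:labels} applied to the tuples $k(u^i_t)$. So
$c$ is a leaf. Each $u^i_0$ contains a leaf, since otherwise
$cu^i_0\equiv cu^i_1$. Also, $c$ occurs in no row, since the other rows would
be indiscernible over it.

Let $\nu_i$ be the largest of the nodes $c\wedge a$, as $a$ ranges over the
leaves of $u^i_0u^i_1$, and let it be attained at $a=d_i$. Suppose that
$\nu_i<\nu_j$. Then $c\wedge a=d_j\wedge a$ for all leaves $a$ of
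$u^i_0u^i_1$, so
\[
cu^i_0\equiv d_ju^i_0\equiv d_ju^i_1\equiv cu^i_1,
\]
a contradiction. So all the $\nu_i$ equal one node $\nu$. Put $d=d_0$ and
$\lambda=\ell(c,d)$.

Let $i>0$ and $t\in\{0,1\}$. No leaf $a$ of $u^i_t$ has $d\wedge a=\nu$: the
tree is binary, so such an $a$ would be on the same side of $\nu$ as $c$,
giving $c\wedge a>\nu$. Thus the tree of $cdu^i_t$ is obtained from that of
$du^i_t$ by inserting $\nu$ on the branch leading to $d$. It follows that
$\tp(cdu^i_t)$ is determined by three pieces of data:
\begin{itemize}
\item the type of $du^i_t$;
\item the $T_0$-type of $\lambda\,k(du^i_t)$;
\item the set of positions in $u^i_t$ of the leaves $a$ with
$d\wedge a<\nu$.
\end{itemize}
The rows with $i>0$ are mutually indiscernible over $d$. So the first datum
is the same for $t=0$ and $t=1$, and by Observation~\ref{obs:labels} so is
the second, for all but finitely many $i$. Hence the third differs for two
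distinct indices $i,j>0$.

We obtain corresponding entries $a,a'$ of $u^i_0,u^i_1$, and $b,b'$ of
$u^j_0,u^j_1$, each pair taken in a suitable order, such that
\[
d\wedge a<\nu<d\wedge a',\qquad d\wedge b<\nu<d\wedge b'.
\]
In particular $d\wedge a<d\wedge b'$. Mutual indiscernibility gives
$dab'\equiv da'b$, so $d\wedge a'<d\wedge b$. This contradicts the displayed
inequalities.
\end{proof}

\subsection{A type of infinite weight}

Fix a countable model $M$ of $T_1$. A \emph{cone} is one side of a node, that
is, a set $\{x:C(z;x,y)\}$ with $y\ne z$. By (T3), every $M$-definable cone
contains two disjoint $M$-definable cones. So there are $M$-definable cones
$U_0\supseteq U_1\supseteq\cdots$ whose intersection $U$, computed in $\fC$,
contains no leaf of $M$. Since the $U_n$ are cones,
\begin{equation}\label{eq:cone}
x\wedge a=x'\wedge a<x\wedge x'\qquad\text{for all $x,x'\in U$ and
$a\in X\setminus U$.}
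\end{equation}
Therefore all elements of $U$ have the same type $p$ over $M$.

For $m\ge1$, let $r_m(x)$ be the set of formulas over $\fC$ which says that
\[
x\models p,\qquad C(x;y,y')\ \text{ for all }y,y'\in U,\qquad
\ell(x,y)\models q_m\ \text{ for all }y\in U.
\]
In words, $x$ branches off below all the given points of $U$, at a node whose
label is a generic element of $P_m$.

This set is consistent. Indeed, let $Y$ be a finite set of leaves which meets
$U$ and contains the parameters of $U_n$. By \eqref{eq:cone}, the leaves of
$Y$ above the meet $v$ of $Y\cap U$ are exactly those in $U$. Use (T3) to
insert $x$ immediately below $v$, with a label realizing $q_m$ over the
finitely many parameters concerned. Then $x\in U_n$, and the other
requirements hold over $Y$. By Lemma~\ref{lem:qe} and \eqref{eq:cone}, $r_m$
determines a complete global type. It is $M$-invariant, so it does not fork
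over $M$.

\begin{theorem}\label{thm:example}
For every $m\ge1$ there are $c\models p$, a leaf $y$, and
$b_1,\dots,b_m\in K$ such that:
\begin{enumerate}
\item $c\find_My$;
\item $b_j\models q_m|Myb_{\ne j}$, and so $b_j\find_{My}b_{\ne j}$, for all
$j$;
\item $\acl(Myc)\cap\acl(Myb_j)\ne\acl(My)$ for all $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $y\in U$ and $c\models r_m|My$, so that (i) holds. The label
$\lambda=\ell(c,y)$ realizes $q_m|My$. Choose $b_1,\dots,b_m$ in turn, so
that $b_j$ lies in the $E_{m,j}$-class of $\lambda$, while its other $m-1$
classes are new over $My\lambda b_{<j}$.

For each $i\le m$, the $E_{m,i}$-classes of $b_1,\dots,b_m$ are then pairwise
distinct and new over $My$. This gives (ii). The $E_{m,j}$-class of $b_j$ is
that of $\lambda$, so it lies in $\dcl(yc)\cap\dcl(b_j)$. It has infinitely
many conjugates over $My$, as a Morley sequence of $q_m$ shows. This gives
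(iii).
\end{proof}

Following \cite{OU}, for any ternary relation $\ind$ on subsets of $\fC$
define the \emph{$\ind$-weight} of a type over $A$ as the supremum of all $m$
for which there are a realization $c$, a set $B\supseteq A$ and tuples
$b_1,\dots,b_m$ with $c\ind_AB$, $b_j\ind_Bb_{\ne j}$ and $c\nind_Bb_j$ for
all $j$. Taking $B=My$ in Theorem~\ref{thm:example}, we obtain:

\begin{corollary}\label{cor:infinite}
Let $\ind$ be any relation such that
\[
X\find_BY\ \Longrightarrow\ X\ind_BY\ \Longrightarrow\
\acl(BX)\cap\acl(BY)=\acl(B).
\]
Then the type $p$ of the strongly dependent theory $T_1$ has infinite
$\ind$-weight. In particular its forking weight and its \th-weight are
infinite, even if only witnesses $b_j$ with stable types are allowed.
\end{corollary}

So rosiness cannot simply be deleted from the theorem of \cite{OU}. Nor can
the base in Corollary~\ref{cor:simple} contain even one element outside the
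simple part, since $E_{m,j}(\ell(x,y),b_j)$ divides over $My$. And the bound
in Theorem~\ref{thm:global} cannot be made to depend on $r|A$ alone.

\subsection{Strict independence}

By giving each witness its own copy of $y$, we can avoid extending the base.
Recall from \cite{KU} that $\{e_1,\dots,e_m\}$ is \emph{strictly independent}
over $M$ if, given $M$-indiscernible sequences $I_j$ starting with $e_j$,
there are $I'_j\equiv_{Me_j}I_j$ which are mutually indiscernible over $M$.

\begin{theorem}\label{thm:strict}
For every $m\ge2$ there are $c\models p$ and a set $\{e_1,\dots,e_m\}$,
strictly independent over $M$, such that each $\tp(c/Me_j)$ divides over $M$.
\end{theorem}

\begin{proof}
Choose $y_j\models r_1|My_{<j}$ for $j\le m$, and then
$c\models r_m|My_1\dots y_m$. The label $\lambda=\ell(c,y_j)$ does not depend
on $j$. Choose $b_1,\dots,b_m$ as in Theorem~\ref{thm:example}, with
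$y_1\dots y_m$ in place of $y$, and put $e_j=y_jb_j$. The formula
$E_{m,j}(\ell(x,y_j),b_j)$ holds of $c$. It divides over $M$, as one sees by
fixing $y_j$ and moving $b_j$ along a Morley sequence of $q_m$.

To prove strict independence, consider real tuples which have at least one
leaf, and all of whose leaves lie in $U$. Call two such tuples $u,w$
\emph{separated} if:
\begin{itemize}
\item there is a node $\nu$ with all leaves of $u$ on one side and all leaves
of $w$ on the other;
\item $k(u)$ and $k(w)$ are independent over $K(M)$ in the stable theory
$T_0$;
\item the label of $\nu$ realizes $q_1$ over $K(M)k(u)k(w)$.
\end{itemize}
This passes to subtuples containing a leaf. By Lemma~\ref{lem:qe},
\eqref{eq:cone} and stationarity of $T_0$-types over $K(M)$, if $u,w$ are
separated then $\tp(uw/M)$ is determined by $\tp(u/M)$ and $\tp(w/M)$. By
construction, $e_j$ is separated from $e_{<j}$ for $j>1$.

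Given $u$ and $w$, some $u'\equiv_Mu$ is separated from $w$. To see this,
take $k'\equiv_{K(M)}k(u)$ independent from $k(w)$ over $K(M)$, and take
$y\models r_1|Mwk'$. By (T3) and compactness, we can grow a copy of the tree
of $u$, with labels given by $k'$, on the side of $y$ of the node which
separates $y$ from $w$.

Now let $I_j$ be $M$-indiscernible sequences starting with $e_j$. Put
$I'_1=I_1$, and choose $I'_j\equiv_MI_j$ separated from $I'_{<j}$ for $j>1$.
Pick a nonempty finite increasing subsequence from each $I'_j$. By induction
on $j$, their joint type over $M$ is determined by their separate types over
$M$, hence by their lengths. So the $I'_j$ are mutually indiscernible over
$M$. For the same reason, their first elements have the same type over $M$ as
$e_1\dots e_m$. An automorphism over $M$ taking those first elements to
$e_1\dots e_m$ completes the proof.
\end{proof}

One version of the problem escapes both our positive results and the example.
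Theorem~\ref{thm:example} extends the base, and Theorem~\ref{thm:strict} uses
strict independence instead of non-forking.

\begin{question}
Let $T$ be strongly dependent, let $M$ be a model, and let $c$ be a finite
tuple. Is there a finite bound on the size of a set $\{b_j\}$ of arbitrary
tuples such that $b_j\find_Mb_{\ne j}$ and $\tp(c/Mb_j)$ forks over $M$ for
all $j$?
\end{question}

By Corollary~\ref{cor:simple} and Fact~\ref{fact:ck}, the answer is positive
when the $b_j$ are required to be simple over $M$.

\end{document}
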